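\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\P{\mathbf P}\def\Q{\mathbf Q}\def\E{\mathbf E}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cP{\mathcal P}\def\cW{\mathcal W}\def\m{\mathfrak m}
\def\dv{\operatorname{div}}\def\tr{\operatorname{tr}}\def\eps{\varepsilon}

\title{Dispersion and wake for the Vlasov--Fokker--Planck--Navier--Stokes system\\ with gravity in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of every weak solution to the Vlasov--Fokker--Planck--Navier--Stokes system in $\R^3$ with a constant gravity force. The mass, the initial data, the gravity and the positive temperature are arbitrary, and there is neither a boundary nor a confining potential. The distribution function converges in $L^1$, at a polynomial rate, to a Gaussian cloud falling at the terminal velocity. The fluid does not come to rest, and we compute its wake. As gravity supplies an unlimited amount of energy, no Lyapunov functional is available. We show instead that inertial Brownian particles escape from any incompressible flow in which the dissipation is bounded on average.
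\end{abstract}

\tableofcontents

\section{Introduction}

A cloud of heavy particles released in a viscous fluid falls and sets the fluid in motion. In the thin spray regime, the distribution function $f(t,x,v)\ge0$ of the particles and the velocity $u(t,x)$ of the fluid obey
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\dv_v[(u-v+G)f]=\theta\Delta_vf,\label{VFP}\\
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=j_f-\rho_fu,\qquad \dv u=0,\label{NS}
\end{align}
where $\rho_f=\int f\,dv$ and $j_f=\int vf\,dv$. The vector $G=(0,0,-g)$, with $g>0$, is the gravity. In these units it is also the terminal velocity of an isolated particle. The constant $\theta\ge0$ is the temperature. For $\theta=0$ this is the Vlasov--Navier--Stokes system. We study the case $\theta>0$ and $x\in\R^3$.

\medskip
\textbf{The Cauchy problem.} For $\theta>0$ and $G=0$, global weak solutions in $\R^3$ were built by Chae, Kang and Lee \cite{CKL}, and under weaker assumptions by Dechicha \cite{Dec}. Gravity plays no role on bounded time intervals; see \cite[Appendix]{Ert} and Appendix \ref{app}.

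\medskip
\textbf{Large time behavior without gravity.} For $\theta=0$, small solutions concentrate in velocity on the torus \cite{HKMM}, in bounded domains \cite{EHKM} and in $\R^3$ \cite{HK,Dan}. Large solutions are treated on the two-dimensional torus in \cite{DS}. For $\theta>0$, Maxwellians are stable on the torus \cite{GHMZ}, and Dechicha and Hmidi \cite{DH} recently proved that they attract weak solutions of any size. In $\R^3$ the only stationary state of finite mass is the vacuum \cite{Dec}. All these results rely on an energy or a free energy which decreases.

\medskip
\textbf{The effect of gravity.} Gravity destroys this structure. Ertzbischoff \cite{Ert} obtained the large time behavior for $\theta=0$ in a half-space with an absorbing floor. He proved that, for small data, the particles leave the domain quickly enough for the fluid to decay like $t^{-3/4}$. In the whole space, global existence and the small inertia limit are known when the fluid obeys the steady Stokes equations \cite{Hof}. We know of no description of the large time behavior in the whole space, for any $\theta$, even for small data.

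There are two obstacles. First, the particles never leave, so gravity works forever, and the more concentrated the cloud, the faster it falls. Second, inertial particles do not follow a volume preserving flow \cite{Max}, and they can be trapped by vortices \cite{VM}. No energy estimate prevents a heavy cloud from holding itself together by the flow that it generates.

\medskip
\textbf{Main contribution of this paper.} We remove both the floor and the smallness assumption of \cite{Ert}, at the price of an arbitrarily small positive temperature. We prove that self-trapping never lasts, and we identify the asymptotic profiles of the two phases. The case $\theta=0$ in the whole space is not covered and remains open.

\medskip
We shall use the following class of solutions.

\begin{defi}[Initial condition]
A pair $(u_0,f_0)$ is admissible if $u_0\in L^2(\R^3)$ is divergence free, $0\le f_0\in L^1\cap L^\infty(\R^6)$, $(|x|^2+|v|^2)f_0\in L^1$ and $M:=\int f_0>0$.
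\end{defi}

\begin{defi}[Weak solutions]\label{weak}
A weak solution is a distributional solution $(u,f)$ of \eqref{VFP}--\eqref{NS} with admissible initial condition, such that
\[
u\in C_w(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1),\quad 0\le f\in C_w(\R_+;L^1)\cap L^\infty_{loc}(\R_+;L^\infty),\quad |v|^2f\in L^\infty_{loc}(\R_+;L^1),
\]
and such that for all $t\ge0$
\begin{equation}\label{leray}
\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2+\int_0^t\!\!\int(j_f-\rho_fu)\cdot u .
\end{equation}
\end{defi}
The last integral is finite, since the usual interpolation of moments gives $\rho_f\in L^\infty_{loc}(L^1\cap L^{5/3})$ and $j_f\in L^\infty_{loc}(L^1\cap L^{5/4})$.

\section{Main results}

Informally, every cloud ends up falling and spreading as if its particles did not interact. Let $H^{(d)}_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ be the heat kernel of $\R^d$, and let $\mathcal M_\theta(v)=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}$.

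\begin{thm}\label{main}
Let $\theta>0$ and $g>0$, and let $(u,f)$ be any weak solution. There is a constant $C$ such that for all $t\ge1$
\begin{equation}\label{gauss}
\big\|f(t,x,v)-M\,H^{(3)}_{\theta t}(x-tG)\,\mathcal M_\theta(v-G)\big\|_{L^1(\R^6)}\le C\,t^{-1/25}.
\end{equation}
Moreover, for every $\alpha>1/4$ there is a constant $C_\alpha$ such that for all $t\ge1$
\begin{equation}\label{diss}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le C_\alpha\,t^\alpha .
\end{equation}
\end{thm}

The proof also gives the profile of the fluid. We write $y=(y',y_3)\in\R^2\times\R$.

\begin{propo}\label{wake}
Under the same assumptions, set $u_t(y)=t\,u(t,\sqrt t\,y',t\,y_3)$ and
\[
\mathsf U(y)=-M\,\mathbf 1_{\{-g<y_3<0\}}\,H^{(2)}_{1+(1-\theta)y_3/g}(y')\,e_3 .
\]
As $t\to\infty$, the Fourier transform of $u_t$ converges to that of $\mathsf U$ in $L^2_{loc}(\R^3)$. In particular,
\[
\liminf_{t\to\infty}\|u(t)\|_2^2\ge\frac{M^2g}{8\pi}\,\frac{\log\theta}{\theta-1},
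\]
where the last quotient is $1$ if $\theta=1$.
\end{propo}

\begin{rem}
The weight $Mg$ plays the role of a Reynolds number, and it may be arbitrarily large. By \eqref{diss}, the scale invariant norm of the fluid still becomes small on average: $T^{-1}\int_0^T\|u\|_3^4\lesssim T^{2\alpha-1}$. For the Boussinesq system, where the buoyant substance does not slip through the fluid, the energy can grow like $t^{1/2}$ \cite{BS}. The improvement in \eqref{diss} is due to this slip.
\end{rem}

\begin{rem}
The constants depend on the solution and are not explicit. We do not expect the exponents $1/25$ and $1/4$ to be optimal, and we do not prove that $u$ becomes smooth.
\end{rem}

\textbf{Main strategy.} The proof improves a bound on the total dissipation up to time $T$ in three steps.

First, it is $O(T)$. A fast cloud must lie in the small set where $|u|$ is large, and a hypoelliptic estimate shows that this costs more than gravity provides.

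Second, this bound forces the particles to disperse. In a slowly varying flow, inertial particles follow a velocity field whose divergence is quadratic in $\nabla u$, as observed by Maxey \cite{Max}. We build such a field for an arbitrary $u$, outside a set whose volume is \emph{linear} in $\|\nabla u\|_2^2$. For this we adapt the Lagrangian estimates of Crippa and De Lellis \cite{CDL}. Particles which are discarded when they meet this set, or when they are compressed, have a density $O(t^{-3/2})$ by the method of Nash \cite{Nash}. As $t^{-3/2}$ is integrable, a positive fraction of them is never discarded. Girsanov's theorem transfers this to the true particles, and a zero-one argument exhausts the mass.

Third, dispersion makes the work of gravity at small scales negligible compared with the dissipation. At large scales, the same holds because the cloud outruns the eddies. This gives \eqref{diss}. Any $\alpha<1/2$ then allows a comparison with the free Langevin process for all later times.

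\medskip
\textbf{Outline of the paper.} Section \ref{s3} introduces the stochastic characteristics and the basic estimates. The three steps are carried out in Sections \ref{s4}, \ref{s5} and \ref{s6}. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $\theta$, $g$ and the initial condition.

\section{Preliminaries}\label{s3}

\subsection{The falling frame and the stochastic characteristics}

We replace $f$ by $M^{-1}f(t,x+tG,v+G)$ and $u$ by $u(t,x+tG)$, and we drop the index in $\rho_f$ and $j_f$. Now $f(t)$ is a probability density and
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\dv_v[(u-v)f]=\theta\Delta_vf,\label{kin}\\
&\partial_tu-(G\cdot\nabla)u+(u\cdot\nabla)u-\Delta u+\nabla p=M(\rho G+j-\rho u).\label{flu}
\end{align}

Let $\gamma_r$ be the centered Gaussian density on $\R^3$ with covariance $r^2I$. Let $S_t$ be the semigroup of \eqref{kin} with $u=0$. It is the push-forward by $(x,v)\mapsto(x+(1-e^{-t})v,e^{-t}v)$, followed by a Gaussian convolution. This convolution contains a factor $\gamma_\sigma$ acting in $x$, with $\sigma^2\gtrsim\min(t^3,t)$.

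Let $Z=(X,V)$ be the canonical process on $C(\R_+;\R^6)$, with filtration $(\cF_t)$. We say that a law $\Q$ has \emph{drift} $\beta$, where $\beta$ is progressively measurable, if $Z_0$ has density $f(0)$ and
\[
dX_t=V_t\,dt,\qquad dV_t=(\beta_t-V_t)\,dt+\sqrt{2\theta}\,dB_t
\]
for a $\Q$-Brownian motion $B$. Let $\P^0$ be the law with drift $0$. We use two known results.

\smallskip
\emph{Superposition principle} \cite[Theorem 2.5]{Tre}. A narrowly continuous curve of probability measures solving a Fokker--Planck equation, whose coefficients are integrable against it on $[0,T]$, is the curve of marginals of a solution to the martingale problem on $[0,T]$.

\smallskip
\emph{Girsanov's theorem} \cite[Theorem 7.7]{LS}. If $\Q$ has drift $\beta$ and $\int_0^T|\beta|^2<\infty$ almost surely for both $\Q$ and $\P^0$, then $\Q$ and $\P^0$ are equivalent on $\cF_T$, with the usual exponential density. Hence, if $\Q$ and $\Q'$ are two such laws and $c=\beta'-\beta$, then on $\cF_t$
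\begin{equation}\label{girs}
\log\frac{d\Q'}{d\Q}=\frac1{\sqrt{2\theta}}\int_0^tc\cdot dB-\frac1{4\theta}\int_0^t|c|^2,\qquad
\mathrm{Ent}(\Q|\Q')\le\frac1{4\theta}\E_\Q\int_0^t|c|^2 .
\end{equation}

The drift $u(t,X_t)$ satisfies this condition, because $u\in L^2_{loc}L^6$ and the spatial marginals of $f$ and of $S_tf(0)$ are in $L^\infty_{loc}L^{3/2}$. The laws given by the superposition principle are therefore unique and consistent in $T$. We obtain a law $\P$ with drift $u(t,X_t)$ and marginals $f(t)$. We write $\E$ for its expectation.

We denote by $d(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ the Hellinger distance. Recall that $d^2$ is jointly convex, and that $\frac14\|\mu-\nu\|_1^2\le d^2\le\mathrm{Ent}$.

\subsection{Energy and entropy estimates}

Set $a=u-v$ and $b=a-\theta\nabla_v\log f$, and
\[
\cA=\|\nabla u\|_2^2,\qquad \cB=\int|a|^2f,\qquad \cI=\int\frac{|\nabla_vf|^2}f,\qquad \cP=\int|b|^2f,
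\]
\[
A_n=\int_n^{n+1}\cA,\qquad\Lambda_n=1+\int_n^{n+1}(\cA+\cB),\qquad\cW(T)=\int_0^T\!\!\int\rho\,G\cdot u .
\]
When $\cI<\infty$, an integration by parts in $v$ gives
\begin{equation}\label{PB}
\cP=\cB+\theta^2\cI-6\theta,\qquad\|j-\rho u\|_1\le\cP^{1/2}.
\end{equation}

Some estimates will be proved for smooth bounded fields and then passed to the limit. Let $u^\eps\to u$ in $L^2(0,T;L^6)$ be such fields, and let $f^\eps$ solve \eqref{kin} with $u^\eps$. By \eqref{girs}, $f^\eps\to f$ in $C([0,T];L^1)$. The maximum principle and Gr\"onwall's lemma bound $f^\eps$ and its second velocity moment. Hence $\rho^\eps\to\rho$ in $L^\infty L^{3/2}$ and $j^\eps\to j$ in $L^\infty L^{6/5}$. It\^o's formula gives
\begin{equation}\label{ito}
\frac d{dt}\E|V|^2=-2\E|V|^2+2\int j\cdot u+6\theta ,
\end{equation}
and the same identity holds for $f^\eps$. Thus the second moments converge too, and $\cB^\eps\to\cB$ in $L^1(0,T)$.

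\begin{lem}\label{fisher}
We have
\[
\theta\int_0^T\cI\le3T+C\log\Big(2+T+\int_0^T\cB\Big),\qquad\int_{n+1/4}^{n+1}\cI\lesssim\log(1+\Lambda_n).
\]
\end{lem}
\begin{proof}
By lower semicontinuity of $\cI$, we may assume that $u$ is smooth and bounded. The entropy $\mathcal S(\mu)=-\int\mu\log\mu$ of any solution of \eqref{kin} then satisfies $\mathcal S'=\theta\cI-3$. Also $\mathcal S(\mu)\le C+3\log\int|z-z_0|^2\mu$ for every $z_0\in\R^6$. Since $\E|Z_T|^2\lesssim(1+T)^3(1+\int_0^T\cB)$, the first bound follows.

For the second one, split $[n,n+\frac14]$ into $\lceil\Lambda_n\rceil$ intervals of equal length $s$. On one of them, say $[t_0,t_0+s]$, the integral of $\cB$ is at most $1$. Let $p_t^z$ be the density of $Z_t$ given $Z_{t_0}=z$. We compare with the Kolmogorov process $dX=V\,dt$, $dV=\sqrt{2\theta}\,dB$, whose transition density at time $s$ is at most $Cs^{-6}$. By \eqref{girs},
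\[
-\mathcal S(p^z_{t_0+s})\le\log(Cs^{-6})+\frac1{4\theta}\E_z\int_{t_0}^{t_0+s}|a|^2 .
\]
Taking for $z_0$ the point reached from $z$ by free flight, we also get $\mathcal S(p^z_{n+1})\le C+3\log(1+\E_z\int_{t_0}^{n+1}|a|^2)$. Apply $\mathcal S'=\theta\cI-3$ to $p^z$ on $[t_0+s,n+1]$ and average in $z$. Jensen's inequality and the convexity of $\cI$ conclude the proof.
\end{proof}

Combining \eqref{leray} with \eqref{ito}, and integrating the equation for $V$, we obtain
\begin{gather}
\tfrac12\|u(T)\|_2^2+\int_0^T(\cA+M\cB)\le C+3\theta MT+M\cW(T),\label{energy}\\
\cW(T)=G\cdot\Big(\E V_T-\E V_0+\int_0^T\E V_t\,dt\Big).\label{work}
\end{gather}

\section{Gravity works at a bounded rate}\label{s4}

The next lemma is a Hellinger version of the gain of one third of a derivative in kinetic equations \cite{Bou}. It does not depend on the size of $u$ or $v$, but only on their difference.

\begin{lem}\label{hypo}
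Let $J_n=\log(1+\Lambda_n)$. For all $r>0$,
\[
\int_{n+1/2}^{n+1}d(\rho,\gamma_r*\rho)^2\,dt\lesssim r^{2/3}J_n^{2/3}\Lambda_n^{1/3}.
\]
\end{lem}
\begin{proof}
Let $s=r^{2/3}(J_n/\Lambda_n)^{1/6}$. If $s>1/4$, the right-hand side is bounded from below and there is nothing to prove. Assume $s\le1/4$. Fix $t\in[n+\frac12,n+1]$. For $\tau\in[t-s,t]$, let $\nu_\tau$ be the density of $Y_\tau=X_\tau+(t-\tau)V_\tau$, so that $\nu_t=\rho(t)$.

Equation \eqref{kin} reads $\partial_tf+v\cdot\nabla_xf+\dv_v(bf)=0$. Therefore
\[
\partial_\tau(\gamma_r*\nu_\tau)(y)=-(t-\tau)\,\E[b(\tau,Z_\tau)\cdot\nabla\gamma_r(y-Y_\tau)].
\]
By the Cauchy--Schwarz inequality, $\|\partial_\tau\sqrt{\gamma_r*\nu_\tau}\|_2\lesssim sr^{-1}\cP(\tau)^{1/2}$. The same holds for $\gamma_{2r}$.

Next, $\nu_{t-s}(y)=s^{-3}\int f(t-s,x,(y-x)/s)\,dx$, so that $\|\nabla\sqrt{\nu_{t-s}}\|_2^2\lesssim s^{-2}\cI(t-s)$. By convexity, $d(\nu,\gamma_r*\nu)\lesssim r\|\nabla\sqrt\nu\|_2$ for any density $\nu$. Altogether,
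\[
d(\gamma_r*\rho(t),\gamma_{2r}*\rho(t))\lesssim\frac sr\int_{t-s}^t\cP^{1/2}+\frac rs\,\cI(t-s)^{1/2}.
\]
By Lemma \ref{fisher} and \eqref{PB}, the $L^2(n+\frac12,n+1)$ norm of the right-hand side is
\[
\lesssim s^2r^{-1}\Lambda_n^{1/2}+rs^{-1}J_n^{1/2}=2r^{1/3}J_n^{1/3}\Lambda_n^{1/6}.
\]
It remains to sum this estimate over the radii $2^{-i}r$, $i\ge1$.
\end{proof}

\begin{lem}\label{speed}
Let $V_n^*=\sup_{[n,n+1]}|V|$. Then
\[
\E V_n^*\lesssim\Lambda_n^{4/5},\qquad\int_n^{n+1}\E|u(t,X_t)|^{13/12}\,dt\lesssim\Lambda_n .
\]
\end{lem}
\begin{proof}
Fix $\lambda,r>0$. By Chebyshev's inequality, there is $t\in[n+\frac12,n+1]$ at which $\cA+\cB\lesssim\Lambda_n$ and $d(\rho,\gamma_r*\rho)^2\lesssim r^{2/3}J_n^{2/3}\Lambda_n^{1/3}$. By Sobolev's inequality, the set $O=\{|u(t)|>\lambda\}$ has measure $\lesssim\Lambda_n^3\lambda^{-6}$. Hence
\[
\int_O\rho(t)\le2\int_O\gamma_r*\rho+2d(\rho,\gamma_r*\rho)^2\lesssim\frac{\Lambda_n^3}{\lambda^6r^3}+r^{2/3}J_n^{2/3}\Lambda_n^{1/3}.
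\]
If $r$ is chosen so that the two terms are equal, their value is $(\Lambda_n^{3/4}J_n^{1/2}/\lambda)^{12/11}$.

Now $V_n^*\le|u(t,X_t)|+|a(t,Z_t)|+\operatorname{osc}_{[n,n+1]}V$, and the last two terms have second moments $\lesssim\Lambda_n$. Thus
\[
\P(V_n^*>\lambda)\lesssim(\Lambda_n^{4/5}/\lambda)^{12/11}.
\]
Since $13/12<12/11$ and $|u(t,X_t)|\le V_n^*+|a|$, both claims follow.
\end{proof}

\begin{propo}\label{linear}
For $N,T\ge1$, we have $\sum_{n<N}\Lambda_n\lesssim N$ and $\|u(T)\|_2^2\lesssim T$.
\end{propo}
\begin{proof}
By \eqref{energy}, \eqref{work} and Lemma \ref{speed}, $\sum_{n<N}\Lambda_n\lesssim N+\sum_{n<N}\Lambda_n^{4/5}$. Young's inequality gives the first bound. The same estimates then give the second one.
\end{proof}

With \eqref{PB} and Lemma \ref{fisher}, inequality \eqref{energy} becomes
\begin{equation}\label{free}
\|u(T)\|_2^2+\int_0^T(\cA+\cP)\lesssim\log(2+T)+|\cW(T)| .
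\end{equation}

\section{Escape and dispersion}\label{s5}

\subsection{A Lipschitz velocity field for inertial particles}

Let $U=\varphi*u$, where $\varphi\in C_c^\infty(\R^3)$ is a probability density. Then $U$ is divergence free and belongs to $L^\infty_{loc}(\R_+;W^{2,\infty})$, and $\|u-U\|_2^2\lesssim\cA$. Let $\mathsf M$ be the Hardy--Littlewood maximal operator. For any Lipschitz map $w$ we have the classical inequality
\begin{equation}\label{maxi}
|w(x)-w(y)|\le C_0|x-y|\big(\mathsf M|\nabla w|(x)+\mathsf M|\nabla w|(y)\big),
\end{equation}
with a constant $C_0\ge1$. We set $\m=C_0\mathsf M|\nabla U|$. Then $|\nabla U|\le\m$ and $\|\m\|_2^2\lesssim\cA$. Matrices carry the Frobenius norm.

Given a Lipschitz map $w_k$, let $C_k(t,x)$ solve on $[k,k+1]$
\[
C_k''+C_k'=U(t,C_k),\qquad C_k(k,x)=x,\qquad C_k'(k,x)=w_k(x),
\]
and let $\Phi_k=C_k(k+1,\cdot)$. These are the trajectories of inertial particles without noise.

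\begin{lem}\label{slow}
Let $\eps=1/100$ and $n_1\in\mathbb N$. For $k\ge n_1$, there are $\eps$-Lipschitz maps $w_k:\R^3\to\R^3$, with $w_{n_1}=0$, and Borel sets $\Gamma_k$, such that:
\begin{enumerate}
\item[(i)] $C_k(t,\cdot)-\mathrm{id}$ is $2\eps$-Lipschitz on $\Gamma_k$, for all $t\in[k,k+1]$;
\item[(ii)] $w_{k+1}\circ\Phi_k=C_k'(k+1,\cdot)$ on $\Gamma_k$;
\item[(iii)] the weight $\omega_k=\mathbf 1_{\Gamma_k}\min(1,\det\nabla\Phi_k)$ takes values in $[0,1]$, and
\[
\int(1-\omega_k)\,dx+\|\nabla w_k\|_2^2\lesssim\widehat A_k:=\sum_{i=n_1}^k(3/4)^{k-i}A_i .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction. Given $w_k$, let
\[
\Gamma^t=\Big\{x:\int_k^t\m(\tau,C_k(\tau,x))^2\,d\tau\le(\eps/10)^2\Big\},\qquad\Gamma_k=\Gamma^{k+1}.
\]
Let $x,y\in\Gamma^t$ and $\delta=C_k(\cdot,x)-C_k(\cdot,y)$. By \eqref{maxi}, for $\tau\le t$,
\[
|\delta'(\tau)-e^{k-\tau}\delta'(k)|\le\tfrac\eps5\sup_{[k,t]}|\delta| .
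\]
Since $|\delta'(k)|\le\eps|x-y|$, it follows that
\begin{equation}\label{pair}
|\delta(\tau)-(x-y)|\le2\eps|x-y|,\qquad|\delta'(\tau)|\le(e^{k-\tau}+\tfrac14)\,\eps|x-y| .
\end{equation}
This proves (i). It also shows that (ii) defines an $\eps$-Lipschitz map on $\Phi_k(\Gamma_k)$, because $e^{-1}+\frac14\le1-2\eps$. We extend it to $\R^3$ by Kirszbraun's theorem, and call the extension $w_{k+1}$.

By \eqref{pair}, the map $C_k(t,\cdot)$ sends the Lebesgue measure on $\Gamma^t$ to at most twice the Lebesgue measure. Hence
\[
\int_k^{k+1}\!\!\int_{\Gamma^t}\m(t,C_k(t,x))^2\,dx\,dt\lesssim A_k .
\]
Each $x\notin\Gamma_k$ contributes $(\eps/10)^2$ to this integral, so $|\Gamma_k^c|\lesssim A_k$. By Kirszbraun's theorem again, $\Phi_k|_{\Gamma_k}$ extends to a bijection of $\R^3$ which is a $2\eps$-Lipschitz perturbation of the identity. Therefore $|\Phi_k(\Gamma_k)^c|\lesssim A_k$ as well.

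For almost every $x\in\Gamma_k$, the matrix $R=\nabla C_k'(\nabla C_k)^{-1}$ satisfies $|R|\le1/10$ by \eqref{pair}, and
\[
R'+R+R^2=\nabla U(t,C_k),\qquad R(k)=\nabla w_k(x),\qquad R(k+1)=\nabla w_{k+1}(\Phi_k(x)).
\]
Since $\dv U=0$, we get $|\tr R|'\le-|\tr R|+|R|^2$. We also have $(|R|^2)'\le-|R|^2+2\m^2$. So the function $q(R)=|\tr R|+2|R|^2$ satisfies $q'\le-q/2+4\m^2$, where $\m$ is evaluated along the trajectory.

Let $Q_k=\int q(\nabla w_k)\,dx$. On $\Phi_k(\Gamma_k)$ we change variables, with a Jacobian at most $(1+2\eps)^3\le\frac34e^{1/2}$. On the complement, $q(\nabla w_{k+1})$ is bounded. This gives $Q_{k+1}\le\frac34Q_k+CA_k$. Finally, on $\Gamma_k$,
\[
1-\omega_k\le|\log\det\nabla\Phi_k|\le\int_k^{k+1}|\tr R|\,dt\le q(\nabla w_k)+4\int_k^{k+1}\m^2\,dt .
\]
Integrating in $x$ yields (iii).
\end{proof}

\subsection{Escape with positive probability}

We call an event $F$ \emph{dispersive} if, for some $C$ and all large $t$, the measure $\P(F\cap\{X_t\in\cdot\})$ has a density at most $Ct^{-3/2}$. Finite unions of dispersive events are dispersive.

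\begin{lem}\label{escape}
For all $K\ge1$ and $\delta\in(0,1)$ there is $\kappa\in(0,\delta)$ with the following property. Let $n$ be an integer such that
\begin{equation}\label{goodtime}
\sum_{i=n}^{n+l}A_i\le K(l+1)\qquad\text{for all }l\ge0 .
\end{equation}
Let $E\in\cF_n$ satisfy $\P(E)\ge\delta$, with $|V_n|\le K$ and $f(n,Z_n)\le K$ on $E$. Then $E$ contains a dispersive event of probability at least $\kappa$.
\end{lem}
\begin{proof}
\emph{Step 1: a comparison process.} Let $n_1=n+l_0$, where $l_0\ge2$ will be chosen later. For $k\ge n_1$ we use the objects of Lemma \ref{slow}. For $n\le k<n_1$ we set $w_k=0$, $C_k(t,x)=x$ and $\omega_k=1$. Let $h(s)=s(1-s)^2$, and define $e_n=0$ and
\[
e_k=C_{k-1}'(k,X_{k-1})-w_k(X_k)\qquad(k>n).
\]
Note that $e_k=0$ for $k\le n_1$.

Let $\Q$ be the law that agrees with $\P$ up to time $n$ and continues as follows. Let $\xi$ solve $d\xi=-\xi\,dt+\sqrt{2\theta}\,dB$ with $\xi_n=V_n$ and a noise independent of $\cF_n$. Let $Y_t=\int_n^t\xi$. For $t\in[k,k+1]$, put
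\[
X_t=C_k(t,X_k)+Y_t-Y_k+e_k\,h(t-k),\qquad V_t=X_t' .
\]
We have $h(0)=h(1)=h'(1)=0$ and $h'(0)=1$. So $V$ is continuous, and
\begin{equation}\label{chain}
X_{k+1}=\Phi_k(X_k)+Y_{k+1}-Y_k .
\end{equation}
The drift of $\Q$ vanishes on $[n,n_1]$. On $[k,k+1]$ with $k\ge n_1$, it equals
\[
\beta_t=U(t,C_k(t,X_k))+e_k\,(h''+h')(t-k).
\]
This is locally bounded along every path, so \eqref{girs} applies to $\Q$ and $\P$. We write $\widehat\E$ for the expectation under $\Q(\cdot\,|E)$, and we set $\varpi_k=\prod_{i=n}^k\omega_i(X_i)$.

\smallskip
\emph{Step 2: a Nash estimate.} Let $\cG$ be generated by $\cF_n$ and $(\xi_k)_{k\ge n}$. Given $\cG$, the restrictions of $\xi$ to the intervals $[k,k+1]$ are independent. Each $Y_{k+1}-Y_k$ then has a Gaussian density $\mathcal N_k$, whose covariance is a fixed positive multiple of $I$. Let $\mu_k$ be the conditional law of $X_k$, weighted by $\varpi_{k-1}$. By \eqref{chain},
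\[
\mu_{k+1}=\mathcal N_k*T_k\mu_k,\qquad T_k\mu=(\Phi_k)_\#(\omega_k\mu).
\]
By the choice of $\omega_k$, the operator $T_k$ and its adjoint are contractions of $L^1$ and $L^\infty$, hence of $L^2$.

Let $\|\mu\|_1\le1$ and $\|\mu\|_2\lesssim1$. Splitting the frequencies at a small multiple of $\|\mu\|_2^{2/3}$ gives
\[
\|\mathcal N_k*\mu\|_2^2\le\|\mu\|_2^2-c\|\mu\|_2^{10/3}.
\]
So any $l$ consecutive steps map $L^1$ to $L^2$ with norm $\lesssim l^{-3/4}$, and the same is true of their adjoint. Therefore $\|\mu_k\|_\infty\lesssim(k-n)^{-3/2}$.

Let $k\ge n_1$, and let $\cG_k$ be generated by $\cG$ and $(\xi_t)_{t\ge k-1}$. The conditional law $\mu_{k-1}$ is unchanged if $\cG$ is replaced by $\cG_k$. Thus, for $\phi\ge0$,
\begin{equation}\label{dens0}
\widehat\E[\varpi_{k-1}\phi(X_k)\,|\,\cG_k]\lesssim(k-n)^{-3/2}\|\phi\|_1 .
\end{equation}
Let $X_k^-=X_k-(Y_k-Y_{k-1})$. If $\varpi_k>0$, then $X_k\in\Gamma_k$, and $e_k=w_k(X_k^-)-w_k(X_k)$ by Lemma \ref{slow}(ii). Given $\cG_k$, and for $t\in[k,k+1]$, each of the points $\Xi=X_k,\ X_k^-,\ C_k(t,X_k),\ X_t$ is then the image of $X_k$ by a $4\eps$-Lipschitz perturbation of the identity on $\Gamma_k$. For these points, \eqref{dens0} gives
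\begin{equation}\label{dens}
\widehat\E[\varpi_k\,\phi(\Xi)\,|\,\cG_k]\lesssim(k-n)^{-3/2}\|\phi\|_1 .
\end{equation}

\smallskip
\emph{Step 3: survival and cost.} By \eqref{dens0}, Lemma \ref{slow}(iii) and \eqref{goodtime},
\[
1-\widehat\E\varpi_\infty=\sum_{k\ge n_1}\widehat\E[\varpi_{k-1}(1-\omega_k(X_k))]\lesssim\sum_{k\ge n_1}(k-n)^{-3/2}\widehat A_k\lesssim Kl_0^{-1/2}.
\]
We fix $l_0=l_0(K)$ so that the left-hand side is at most $1/8$. The stopping time $\zeta=\inf\{k:\varpi_k<1/2\}$ then satisfies $\Q(\zeta<\infty|E)\le1/4$.

Let $c_t=u(t,X_t)-\beta_t$. On $[n,n_1]$ the process is free. Given $E$, it starts from a density at most $K/\delta$, with velocities at most $K$. So the density of $X_t$ is bounded in $L^{3/2}$ on this interval, and Sobolev's inequality gives $\widehat\E\int_n^{n_1}|c|^2\le C(K,\delta)$.

For $k\ge n_1$, let $\xi_k^*=\sup_{[k-1,k+1]}|\xi|$. It is $\cG_k$-measurable, and $\widehat\E(\xi_k^*)^2\lesssim K^2$. If $\varpi_k>0$ and $t\in[k,k+1]$, then $|X_t-C_k(t,X_k)|+|X_k-X_k^-|\lesssim\xi_k^*$. By \eqref{maxi},
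\[
|c_t|\lesssim|u-U|(t,X_t)+\xi_k^*\Big(\m(t,X_t)+\m(t,C_k(t,X_k))+\mathsf M|\nabla w_k|(X_k)+\mathsf M|\nabla w_k|(X_k^-)\Big).
\]
By \eqref{dens} and Lemma \ref{slow}(iii), we get $\widehat\E[\varpi_k\int_k^{k+1}|c|^2]\lesssim K^2(k-n)^{-3/2}\widehat A_k$. Since $\mathbf 1_{\zeta>k}\le2\varpi_k$, we conclude that
\[
\widehat\E\int_n^\zeta|c_t|^2\,dt\le C(K,\delta).
\]

\smallskip
\emph{Step 4: return to the true particles.} Let $L_t$ be the density of $\P$ with respect to $\Q$ on $\cF_t$. By \eqref{girs}, Step 3 and Doob's inequality, there is $\ell=\ell(K,\delta)>0$ such that the decreasing events
\[
F_t=E\cap\{\zeta>t\}\cap\Big\{\sup_{s\le t}|\log L_s|\le\ell\Big\}\in\cF_t
\]
satisfy $\Q(F_t|E)\ge1/2$. Hence $F=\bigcap_tF_t$ satisfies $\P(F)\ge\kappa:=e^{-\ell}\delta/2$. For $t\ge n_1$ and any Borel set $O$, \eqref{dens} gives
\[
\P(F\cap\{X_t\in O\})\le e^\ell\,\Q(F_t\cap\{X_t\in O\})\lesssim e^\ell(t-n)^{-3/2}|O| .
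\]
So $F$ is dispersive.
\end{proof}

\subsection{Dispersion of the whole mass}

\begin{propo}\label{disp}
For every $\delta>0$ there is $C_\delta$ such that $\int(\rho(t)-C_\delta t^{-3/2})_+\,dx\le\delta$ for all large $t$.
\end{propo}
\begin{proof}
By Proposition \ref{linear}, there is $K_0$ such that $\sum_{i<N}\Lambda_i-K_0N\to-\infty$. This sequence is at least as large as all its later values for infinitely many $N$. For these $N$, the integers $n=N+1$ satisfy $\Lambda_{n-1}\le K_0$, and \eqref{goodtime} with any $K\ge2K_0$. We call them good.

Let $n$ be good. Lemma \ref{speed} gives $\E|V_n|\lesssim1$. Compare $\P$ with the law that agrees with it up to time $n-1$ and then follows the Kolmogorov process. Under this law $Z_n$ has a bounded density, and by \eqref{girs} the relative entropy of $\P$ on $\cF_n$ is $\lesssim K_0$. The set $\{f(n)>K\}$ has measure at most $1/K$. So the entropy inequality gives $\P(f(n,Z_n)>K)\lesssim1/\log K$ for large $K$. Thus the probability of
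\[
R_n=\{|V_n|\le K,\ f(n,Z_n)\le K\}
\]
tends to $1$ as $K\to\infty$, uniformly over good $n$.

Take dispersive events whose probabilities tend to the supremum, and let $\Omega_0$ be the complement of their union. Then $\P(F\cap\Omega_0)=0$ for every dispersive $F$. It suffices to prove that $\P(\Omega_0)=0$.

Assume that $\P(\Omega_0)=3\delta>0$. Choose $K\ge2K_0$ such that $\P(R_n)\ge1-\delta$ for all good $n$, and let $\kappa$ be given by Lemma \ref{escape}. For a large good $n$, there is $E'\in\cF_n$ with $\P(E'\triangle\Omega_0)<\kappa$. The event $E=E'\cap R_n$ has probability at least $\delta$, so it contains a dispersive event $F$ with $\P(F)\ge\kappa$. Then $\P(F\cap\Omega_0)>0$, a contradiction.
\end{proof}

Since $\|u(t)\|_2^2\lesssim t$, the set $\{|u(t)|>\lambda\}$ has measure $o(t^{3/2})$ for every $\lambda>0$. So $u(t,X_t)\to0$ in probability. By Lemma \ref{speed} and H\"older's inequality,
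\begin{equation}\label{small}
\int_n^{n+1}\E|u(t,X_t)|\,dt=o(\Lambda_n)\qquad(n\to\infty).
\end{equation}

\section{The decay of the dissipation}\label{s6}

For an integer $N\ge1$, set
\[
\cD=\cD(N)=1+\max_{n\le N}\|u(n)\|_2^2+\int_0^N(\cA+\cP),
\]
where the maximum is over integers. Our goal is to bound $\cW(N)$ by a small multiple of $\cD$ plus a small power of $N$. Norms in time are taken on $(0,N)$.

\subsection{Quiet times}

\begin{lem}\label{quiet}
There is a set of positive integers, which we call quiet, with the following properties. The number of non-quiet $n<N$ is $\lesssim\cD$. If $n$ is quiet, then
\begin{equation}\label{qb}
\|\rho(t)\|_{17/11}+\E|V_t|^2\lesssim1\qquad\text{for }t\in[n,n+1],
\end{equation}
\begin{equation}\label{star}
d\big(f(t),S_{t-n}f(n)\big)^2\lesssim\int_n^t(1+\tau-n)^{-1/2}\cA(\tau)\,d\tau\qquad\text{for }t\ge n .
\end{equation}
\end{lem}
\begin{proof}
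Let $y_n=\|f(n)\|_4^2$. We claim that
\begin{equation}\label{yn}
y_{n+1}\le e^{9/2}y_n,\qquad y_{n+1}\lesssim y_n^{2/3}+A_n^{1/2}y_n .
\end{equation}
By approximation, assume that $u$ is smooth. The function $\phi=f^2$ satisfies $\frac d{dt}\|\phi\|_2^2+3\theta\|\nabla_v\phi\|_2^2=9\|\phi\|_2^2$. This gives the first bound, and also $\int_n^{n+1}\|\nabla_v\phi\|_2^2\lesssim y_n^2$. Moreover, by Duhamel's formula,
\[
0\le\phi(t)\le e^{3(t-n)}S_{t-n}\phi(n)-\int_n^te^{3(t-\tau)}S_{t-\tau}(u\cdot\nabla_v\phi)\,d\tau .
\]
For $s\le1$, the convolution in $x$ shows that $S_s$ maps $L^2_vL^{3/2}_x$ to $L^2$ with norm $\lesssim s^{-3/4}$. For $t\in[n+\frac12,n+1]$ we obtain
\[
y_{n+1}\lesssim\|\phi(t)\|_2\lesssim\|\phi(n)\|_1+\int_n^t(t-\tau)^{-3/4}\|u\|_6\|\nabla_v\phi\|_2\,d\tau .
\]
Integrating in $t$ and using $\|\phi(n)\|_1\le y_n^{2/3}$ proves \eqref{yn}.

By \eqref{yn}, there are $K_1,\eps_0>0$ such that $z_n=\log_+(y_n/K_1)$ satisfies $z_{n+1}\le(z_n-1)_+$ whenever $A_n\le\eps_0$. In all cases $z_{n+1}\le z_n+5$. Hence the number of $n<N$ with $z_n\ge1$ is $\lesssim1+\sum_{n<N}A_n$.

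We call $n\ge1$ quiet if $z_{n-1}<1$ and $\Lambda_{n-1},\Lambda_n\le2+6\theta$. By \eqref{PB},
\begin{equation}\label{Lam}
\Lambda_n\le1+6\theta+\int_n^{n+1}(\cA+\cP),
\end{equation}
so the counting claim holds.

Let $n$ be quiet. Then $\|f\|_4\lesssim1$ on $[n-1,n+1]$. Splitting the velocity integral gives, for any measurable map $v_0(x)$,
\begin{equation}\label{interp}
\|\rho\|_{17/11}\lesssim\|f\|_4^{8/17}\Big(\int|v-v_0(x)|^2f\Big)^{9/17}.
\end{equation}
Choose $\tau\in[n-1,n]$ with $\cA(\tau)+\cB(\tau)\lesssim1$, and take $v_0=u(\tau)$. As $17/11>3/2$, we get $\E|u(\tau,X_\tau)|^2\lesssim1$, hence $\E|V_\tau|^2\lesssim1$. The increments of $V$ on $[n-1,n+1]$ have bounded second moments. So \eqref{qb} follows from \eqref{interp} with $v_0=0$.

The spatial marginal of $S_sf(n)$ has an $L^{3/2}$ norm $\lesssim(1+s)^{-1/2}$. This follows from \eqref{interp} for $s\le1$, and from the Gaussian convolution for $s\ge1$. Now apply \eqref{girs}, with $\Q'=\P$ and with $\Q$ the law that becomes free at time $n$. Together with Sobolev's inequality, this gives \eqref{star}.
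\end{proof}

By \eqref{Lam}, the sum of $\Lambda_n$ over any set of $O(\cD)$ integers $n<N$ is $\lesssim\cD$.

For $t\in[k,k+1)$ and $2^i\le k+1$, let $k_i=k+1-2^i$, and let $\rho^i(t)$ be the spatial marginal of $S_{t-k_i}f(k_i)$. For larger $i$, we keep the last value, denoted by $\rho^\infty(t)$. By \eqref{star} and the count of non-quiet times,
\begin{equation}\label{tele0}
\|d(\rho,\rho^i)\|_{L^2_t}\lesssim2^{i/4}\cD^{1/2}.
\end{equation}
Indeed, each non-quiet $k_i$ contributes $O(1)$ to the square of this norm, and each $A_n$ is counted with total weight $\lesssim2^{i/2}$. The same argument applies to $f(k_i)-S_{2^i}f(k_{i+1})$. Since $t-k_i\ge2^i-1$, it shows that for $i\ge1$ and $t\ge1$
\begin{equation}\label{tele}
\rho^i-\rho^{i+1}=\gamma_{\sigma_i}*\phi_i,\quad\sigma_i^2\gtrsim2^i,\quad\|\phi_i\|_{L^2_tL^1_x}\lesssim2^{i/4}\cD^{1/2};\qquad\rho^\infty=\gamma_\sigma*\phi_\infty,\quad\sigma^2\gtrsim t ,
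\end{equation}
where $\phi_\infty(t)$ is a probability measure.

Let $\chi$ be a smooth radial function, equal to $1$ on the unit ball and supported in the ball of radius $2$. Set $\chi_r=\chi(rD)$ and $\dot\Delta_r=\chi_r-\chi_{2r}$. For dyadic $R\ge2$ we split
\[
\cW(N)=\cW_{<R}+\sum_{r\ge R\text{ dyadic}}\cW_r,\qquad\cW_{<R}=\int_0^N\!\!\int\big((1-\chi_R)\rho\big)\,G\cdot u,\qquad\cW_r=\int_0^N\!\!\int(\dot\Delta_r\rho)\,G\cdot u .
\]

\subsection{The work at small scales}

\begin{lem}\label{smallscales}
For every $R$ and every $\delta>0$ there is $C$, depending on the solution but not on $N$, such that $|\cW_{<R}|\le\delta\cD+C$.
\end{lem}
\begin{proof}
Fix a large $i_0$. We may discard any fixed initial time interval. We write $\rho=\rho^{i_0}+(\rho-\rho^{i_0})$ and use $\|u\|_6\lesssim\cA^{1/2}$ throughout.

For $\sigma\gtrsim1$ we have $\|(1-\chi_R)\gamma_\sigma\|_{6/5}\lesssim R^2\|\Delta\gamma_\sigma\|_{6/5}\lesssim R^2\sigma^{-2}$. Summing \eqref{tele} over $i\ge i_0$, we find that $\rho^{i_0}$ contributes at most
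\[
CR^2\big(2^{-3i_0/4}\cD+\cD^{1/2}\big).
\]

For $\rho-\rho^{i_0}$, consider first the intervals $[k,k+1)$ such that $k$ or $k_{i_0}$ is not quiet. Their number is $\lesssim\cD$, uniformly in $i_0$. On them, we bound the integrand by
\[
C\,\E|u(t,X_t)|+C\big(\|\chi_R\rho\|_{6/5}+\|\rho^{i_0}\|_{6/5}\big)\cA^{1/2}.
\]
Here $\|\rho^{i_0}\|_{6/5}\lesssim2^{-i_0/4}$, and $\|\chi_R\rho(t)\|_{6/5}\to0$ by Proposition \ref{disp}. By \eqref{small}, such an interval contributes $\lesssim(2^{-i_0/4}+o(1))\Lambda_k$ as $k\to\infty$. After discarding an initial interval, their total contribution is $\lesssim2^{-i_0/4}\cD$.

On the remaining intervals we use
\[
\|\rho-\rho^{i_0}\|_{6/5}\le d(\rho,\rho^{i_0})\big(\|\rho\|_{3/2}^{1/2}+\|\rho^{i_0}\|_{3/2}^{1/2}\big).
\]
Both $L^{3/2}$ norms tend to $0$ along these intervals. For $\rho$, this follows from Proposition \ref{disp} and \eqref{qb}. The function $\rho^{i_0}$ is a Gaussian convolution of the law of $X_{k_{i_0}}+(1-e^{k_{i_0}-t})V_{k_{i_0}}$, and $\E|V_{k_{i_0}}|^2\lesssim1$. So it tends to $0$ uniformly in $x$, again by Proposition \ref{disp}. By \eqref{tele0}, these intervals contribute at most $\delta\cD/2$ once a long enough initial interval has been discarded.

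Choosing $i_0$ large and using Young's inequality concludes the proof.
\end{proof}

\subsection{The work at large scales}

\begin{lem}\label{largescales}
Let $\eta\in(0,1/2)$. Then, uniformly in $R$ and $N$,
\[
\sum_{r\ge R}|\cW_r|\lesssim(R^{\eta-1/2}+R^{-\eta/2})\,\cD+N^{(1-\eta)/4}\cD^{1/2}+N^{\eta/2}.
\]
\end{lem}
\begin{proof}
Let $\nu=\dot\Delta_r\rho$. We have $\|\dot\Delta_r\gamma_\sigma\|_1\lesssim\min(1,r^2\sigma^{-2})$. So \eqref{tele0} with $i=1$ and \eqref{tele} give
\begin{equation}\label{br}
\|\nu\|_{L^2_tL^1_x}\lesssim b_r:=r^{1/2}\cD^{1/2}+\min(r,N^{1/2}).
\end{equation}

Let $T_r=r^{1+\eta}$. We extend $\nu$ by $\nu(0)$ for $t<0$, and we let $\bar\nu(t)$ be its average over $[t-T_r,t]$. Then $\bar\nu$ satisfies \eqref{br} too, and $\|\bar\nu(t)\|_1\lesssim1$. Since $\partial_t\rho+\dv j=0$,
\[
\sup_{0\le s\le T_r}\|\nu(t)-\nu(t-s)\|_1\lesssim\min\Big(1,\frac1r\int_{(t-T_r)_+}^t\|j\|_1\Big).
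\]
By \eqref{PB}, $\|j\|_1\le\cP^{1/2}+\E|u(t,X_t)|$. The last term is $\lesssim\cA^{1/2}$ on quiet intervals. On a non-quiet interval $[n,n+1]$, its integral is $\lesssim\Lambda_n$ by Lemma \ref{speed}. Hence $\|j\|_1\le j_1+j_2$ with $\|j_1\|_{L^2_t}^2+\|j_2\|_{L^1_t}\lesssim\cD$. Using $\min(1,s_1+s_2)^2\lesssim s_1^2+s_2$, we obtain
\begin{equation}\label{slowtime}
\|\nu-\bar\nu\|_{L^2_tL^1_x}+T_r\|\partial_t\bar\nu\|_{L^2_tL^1_x}\lesssim r^\eta\cD^{1/2}.
\end{equation}

Denote the frequency variable by $\zeta$. We split $\bar\nu=\nu^\flat+\nu^\sharp$ by a sharp cutoff, according to whether $|\zeta_3|\le r^{-1-\eta}$ or not. We estimate all Fourier transforms by $L^1$ norms. The shell $|\zeta|\sim1/r$ has volume $\lesssim r^{-3}$, and the spectrum of $\nu^\flat$ has volume $\lesssim r^{-3-\eta}$. By duality between $\dot H^{-1}$ and $\dot H^1$,
\[
\Big|\int_0^N\!\!\int(\nu-\bar\nu)\,G\cdot u\Big|\lesssim r^{\eta-1/2}\cD,\qquad\Big|\int_0^N\!\!\int\nu^\flat\,G\cdot u\Big|\lesssim r^{-(1+\eta)/2}b_r\cD^{1/2}.
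\]

For $\nu^\sharp$ we use the transport term of \eqref{flu}. Let $\Pi$ be the Leray projection, and let $\psi$ solve $(G\cdot\nabla)\psi=\Pi(\nu^\sharp G)$ with the same spectrum as $\nu^\sharp$. Then $\psi$ is smooth in $x$, divergence free, and $|\widehat\psi|\lesssim r^{1+\eta}\|\bar\nu\|_1$. By the Plancherel and Hausdorff--Young inequalities,
\[
\|\psi\|_2+r\|\nabla\psi\|_2+r^{1/2}\|\psi\|_3+r^{3/2}\|\psi\|_\infty\lesssim r^{\eta-1/2}\|\bar\nu\|_1,\qquad\|\partial_t\psi\|_{\dot H^{-1}}\lesssim r^{\eta+1/2}\|\partial_t\bar\nu\|_1 .
\]
Testing \eqref{flu} against $\psi$ gives
\[
\int_0^N\!\!\int\nu^\sharp G\cdot u=-\Big[\int u\cdot\psi\Big]_0^N+\int_0^N\!\!\int\Big(u\cdot\partial_t\psi-(u\cdot\nabla)u\cdot\psi-\nabla u:\nabla\psi+M(j-\rho u)\cdot\psi+M\rho\,G\cdot\psi\Big).
\]
By \eqref{br}, \eqref{slowtime} and \eqref{PB}, the six terms on the right are bounded, in order, by constants times
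\[
r^{\eta-1/2}\cD^{1/2},\quad r^{\eta-1/2}\cD,\quad r^{\eta-1}\cD,\quad r^{\eta-3/2}b_r\cD^{1/2},\quad r^{\eta-2}b_r\cD^{1/2},\quad r^{\eta-2}b_r^2 .
\]
For the third one we used $\|u\|_6\|\nabla u\|_2\|\psi\|_3$. In the last one we replaced $\rho$ by $(\dot\Delta_{r/2}+\dot\Delta_r+\dot\Delta_{2r})\rho$. Collecting the terms,
\[
|\cW_r|\lesssim(r^{\eta-1/2}+r^{-\eta/2})\cD+r^{-(1+\eta)/2}\min(r,N^{1/2})\cD^{1/2}+r^{\eta-2}\min(r^2,N).
\]
It remains to sum over dyadic $r\ge R$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Fix $\eta\in(0,1/2)$ and let $\alpha=(1-\eta)/2$. Every $\alpha\in(1/4,1/2)$ is of this form, and $\eta/2<\alpha$. By Lemmas \ref{smallscales} and \ref{largescales} with $R$ large, for every $\delta>0$ we have
\[
\max_{n\le N}|\cW(n)|\le\delta\cD(N)+C_\delta N^\alpha .
\]
For small $\delta$, inequality \eqref{free} then gives
\begin{equation}\label{final}
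\cD(N)+|\cW(N)|\lesssim N^\alpha .
\end{equation}
From here on, constants may depend on the solution and on $\alpha$. For $t\in[n,n+1]$, Lemma \ref{speed} gives $|\cW(t)-\cW(n)|\lesssim\Lambda_n\lesssim\cD(n+1)$. So \eqref{free} and \eqref{final} prove \eqref{diss}.

To prove \eqref{gauss}, take $\alpha=3/10$. By \eqref{final}, the average over $n\in[N,2N]$ of $\sum_{k\ge n}(1+k-n)^{-1/2}A_k$ is
\[
\lesssim N^{-1/2}\sum_{k\le4N}A_k+\sum_{k>4N}k^{-1/2}A_k\lesssim N^{-1/5}.
\]
Only $O(N^{3/10})$ of these $n$ are not quiet. So for large $N$, \eqref{star} provides $n\in[N,2N]$ such that
\[
\|f(t)-S_{t-n}f(n)\|_1\lesssim N^{-1/10}\qquad\text{for all }t\ge n .
\]

For $s\ge1$, the measure $S_s\delta_{(x_0,v_0)}$ is Gaussian with mean $(x_0+(1-e^{-s})v_0,e^{-s}v_0)$. In each direction, the variance of $x$ is $2\theta s+O(1)$, the variance of $v$ is $\theta(1-e^{-2s})$, and their covariance is $O(1)$. For $t\ge2n$ it follows that
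\[
\big\|S_{t-n}f(n)-H^{(3)}_{\theta t}\otimes\mathcal M_\theta\big\|_1\lesssim\frac{1+\E|X_n|+\E|V_n|}{\sqrt t}+\frac nt\lesssim\frac N{\sqrt t},
\]
where we used Lemma \ref{speed} and Proposition \ref{linear}. We choose $N=\lfloor t^{2/5}\rfloor$ and return to the original frame. This gives \eqref{gauss}. \qed

\begin{proof}[Proof of Proposition \ref{wake}]
Here $u$ denotes the velocity in the original frame, while $\rho$ is still the normalized density in the falling frame. By Duhamel's formula and \eqref{PB},
\[
\widehat u(t,\zeta)=e^{-t|\zeta|^2}\widehat u_0+M\int_0^te^{-(t-s)|\zeta|^2}e^{-isG\cdot\zeta}\,\widehat\rho(s,\zeta)\,\Pi(\zeta)G\,ds+O\Big(\int_0^t\big(\cP^{1/2}+|\zeta|\,\|u\|_2^2\big)\,ds\Big).
\]
We have $\widehat{u_t}(\kappa)=t^{-1}\widehat u(t,\zeta)$ with $\zeta=(t^{-1/2}\kappa',t^{-1}\kappa_3)$, and $\|u_t\|_2=\|u(t)\|_2$.

The first term tends to $0$ in $L^2$. For bounded $\kappa$, the remainder is $O(t^{(1+\alpha)/2}+t^{1/2+\alpha})=o(t)$, by \eqref{final} and \eqref{diss} with $\alpha<1/2$. By \eqref{gauss}, $\widehat\rho(s,\zeta)=e^{-\theta s|\zeta|^2}+O((1+s)^{-1/25})$ uniformly in $\zeta$. Finally, $\Pi(\zeta)G\to G$ if $\kappa'\neq0$. By dominated convergence, $\widehat{u_t}$ converges in $L^2_{loc}$ to
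\[
MG\int_0^1e^{-(1-\sigma+\theta\sigma)|\kappa'|^2}e^{ig\sigma\kappa_3}\,d\sigma=\widehat{\mathsf U}(\kappa).
\]
By Plancherel's theorem,
\[
\liminf_{t\to\infty}\|u(t)\|_2^2\ge\|\mathsf U\|_2^2=\frac{M^2g}{8\pi}\int_0^1\frac{d\sigma}{1-\sigma+\theta\sigma},
\]
which is the announced value.
\end{proof}

\appendix
\section{Appendix: the Cauchy problem}\label{app}

The proofs above apply to any solution in the sense of Definition \ref{weak}. We only sketch why such solutions exist, since the argument is that of \cite{CKL} and \cite[Appendix]{Ert}. We work in the original frame.

Let $\mathsf J_\eps$ be an even mollifier. Replace $u$ by $\mathsf J_\eps u$ in \eqref{VFP} and in the advecting velocity of \eqref{NS}, and replace the force by $\mathsf J_\eps(j_f-\rho_f\mathsf J_\eps u)$. The regularized system has global solutions, which satisfy $f\le e^{3t}\|f_0\|_\infty$ and
\[
\frac12\frac d{dt}\Big(\|u\|_2^2+\int|v|^2f\Big)+\|\nabla u\|_2^2+\int|v-\mathsf J_\eps u|^2f=3\theta M+\int G\cdot j_f .
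\]
Gr\"onwall's lemma bounds the energy and $\int|x|^2f$ on bounded time intervals. The Aubin--Lions lemma gives strong compactness of $u$ in $L^2_tL^5_{loc}$, which is enough to pass to the limit in the equations. In the energy inequality of the fluid, the term $\iint\rho_f|\mathsf J_\eps u|^2$ is lower semicontinuous. The term $\iint j_f\cdot\mathsf J_\eps u$ converges, because $j_f$ is bounded in $L^{5/4}$ and uniformly small in $L^{6/5}$ outside large balls. This gives \eqref{leray}.

\end{document}
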